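\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fp}{\operatorname{fp}\!}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\erfc}{erfc}

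\begin{document}

\title{Eta invariants on manifolds with edges via rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Piazza and Vertman on the eta function of a Dirac-type operator on an incomplete edge space and on its Galois coverings. The proof constructs no heat kernel and uses no pseudodifferential calculus. It rests on one weighted $L^2$ estimate, finite propagation speed, and the smooth dependence of the dilated operator on the dilation parameter. As applications we recover the existence of the rho invariants and the Atiyah-Patodi-Singer index formula on edge spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{The eta function}
Let $D$ be a self-adjoint elliptic differential operator of first order on a closed manifold $M$. Its eta function, due to Atiyah, Patodi and Singer \cite{APS}, is a sum over the non-zero eigenvalues,
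\begin{equation}\label{eta}
\eta(D,s)=\sum_{\lambda\neq0}\sign(\lambda)\,|\lambda|^{-s}
=\frac{2}{\Gamma((s+1)/2)}\int_0^\infty t^{s}\,\Tr\big(De^{-t^2D^2}\big)\,dt .
\end{equation}
It continues meromorphically to $\C$ and is regular at $s=0$, where its value is the eta invariant $\eta(D)$. On a singular space both the continuation and the regularity have to be examined anew.

\subsection{Boundaries, Galois coverings and rho invariants}
The eta invariant enters the index formula for an operator $\bD$ between sections of bundles $E^+$ and $E^-$ over a manifold $X$ with boundary $M$. One assumes that on a product collar $[0,1)_u\times M$
\begin{equation}\label{collar}
\bD=\sigma\,(\partial_u+D),
\end{equation}
with a unitary bundle map $\sigma$.\medskip

Let $\widetilde D$ be the lift of $D$ to a Galois covering with group $\Gamma$. Using Atiyah's trace $\Tr_\Gamma$ \cite{Ati} in the integral \eqref{eta}, one obtains $\eta_\Gamma(\widetilde D,s)$; see Ramachandran \cite{Ram}. The part of this integral over $[1,\infty)$ converges for $\Re s\le0$, but in general no further. Statements about poles therefore refer to the part over $(0,1)$.\medskip

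The Cheeger-Gromov rho invariant is the value of $\eta_\Gamma(\widetilde D,s)-\eta(D,s)$ at $s=0$. The APS rho invariant is the value of $\eta(D_1,s)-\eta(D_2,s)$ at $s=0$, where $D_1,D_2$ are the twists of $D$ by two flat unitary bundles of equal rank.

\subsection{Statement of the main results}
Spectral asymptotics on singular spaces go back to Cheeger \cite{Che}, and along an edge to Br\"uning and Seeley \cite{BS91}. Piazza and Vertman \cite{PV} described the eta function of an edge space at $s=0$. They use the heat calculus of Mazzeo and Vertman \cite{MV}, its even and odd subcalculi, and Melrose's pushforward theorem. Albin and Gell-Redman \cite{AG2} construct the heat kernel in arbitrary depth, and \cite{PV2} builds on this. Hartmann, Lesch and Vertman \cite{HLV} expand the resolvent trace of Laplacians without microlocal tools. They assume a larger spectral gap, and use Bessel function estimates and the singular asymptotics lemma.\medskip

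Our main purpose is a direct proof of \cite[Theorem 1.2]{PV}. Its hypotheses are recalled in \S\ref{geometry}, where $x$ denotes the radial variable and $y$ the variable along the edge $B$. A density on $M$ is \emph{local over $M$} if its value at a point depends only on a finite jet of the coefficients of $D$ there. A density on $B$ is \emph{local over $B$} if its value at $y$ depends only on finitely many $(x,y)$-derivatives of these coefficients, taken along the whole link over $y$.\medskip

We write $\fp\int_M$ for the constant term in the expansion of $\int_{x>\delta}$ as $\delta\to0$. This is the ordinary integral whenever the latter converges. The interior integrals in \cite{PV} come from the pushforward theorem and are to be read in the same way.

\begin{thm}\label{main}
Let $(M,g)$ be a simple edge space of dimension $m$, with an admissible metric and an edge $B$ of dimension $b$. Let $D$ be an allowable Dirac-type operator for which the geometric Witt condition holds. Then $\eta(D,s)$ is meromorphic on $\C$, and near $s=0$
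\begin{equation}\label{laurent}
\eta(D,s)=\frac1{s^2}\int_B\ell+\frac1s\Big(\fp\int_M a+\int_B\beta\Big)+O(1).
\end{equation}
The density $a$ is local over $M$, the densities $\ell$ and $\beta$ are local over $B$, and $\ell$ is the coefficient of $dx/x$ in the integral of $a$ over the links. For even or odd $D$ the following holds.
\begin{enumerate}
\item[(i)] If $m$ is even and $D,b$ have equal parity, then $a$, $\ell$ and $\beta$ vanish, so that $\eta(D)$ exists.
\item[(ii)] If $m$ is odd and $D,b$ have equal parity, then $\ell$ and $\beta$ vanish. The pole is at most simple, with residue $\fp\int_Ma$.
\item[(iii)] If $m$ is even and $D,b$ have opposite parity, then $a$ and $\ell$ vanish. The pole is at most simple, with residue $\int_B\beta$.
\item[(iv)] If $m$ is odd and $D,b$ have opposite parity, the pole has order at most two, with the coefficients shown in \eqref{laurent}.
\item[(v)] Let $M$ bound an admissible edge space $X$ carrying an even or odd allowable operator $\bD$ of the form \eqref{collar}, for which the geometric Witt condition holds. Suppose that whenever $X$ has an edge of dimension $b'$, one of $b'$ and $m+1-b'$ is odd. Then $\eta(D)$ exists.
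\end{enumerate}
If $B$ has several components, their contributions add, and the assertions about $\ell$ and $\beta$ hold on each of them. All statements hold for $\eta_\Gamma(\widetilde D,s)$ as well, with the same polar part.
\end{thm}

The coefficient of $s^{-2}$ is called an interior term in \cite[Theorem 1.2]{PV} and an edge integral in \cite[Proposition 6.1]{PV}. The description of $\ell$ accounts for both. The same method gives \cite[Theorems 1.5 and 1.3]{PV}.

\begin{thm}\label{rho}
For allowable operators on an admissible edge space, the geometric Witt condition implies that both rho invariants exist.
\end{thm}

\begin{thm}\label{index}
Let $X$ be an admissible edge space with edge $B_X$ and boundary $M$. Let $\bD$ and $D$ be allowable, related by \eqref{collar}, and subject to the geometric Witt condition. Then $\bD$ with the APS boundary condition is Fredholm, $\eta(D,s)$ has at most a simple pole at $0$, and
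\[
\ind\bD=\fp\int_Xa_0+\int_{B_X}b_0-\frac{\dim\ker D+\eta(D)}2,
\]
where $\eta(D)$ is the constant Laurent coefficient. Here $a_0$ is the classical index density and $b_0$ is local over $B_X$. Both depend on a twisting flat bundle only through its rank. The pole is absent if $a_0$ is integrable. It is also absent if $\bD^*\bD$ and $\bD\bD^*$ are even and all edges of $X$ have odd dimension. On a Galois covering the formula holds with $\ind_\Gamma$, $\dim_\Gamma$ and $\eta_\Gamma$.
\end{thm}

The proof of Theorem \ref{main} has three steps. First, one integration by parts shows that $D\pm i$ is invertible between two weighted spaces that do not depend on $D$. Functions of $D$ then depend smoothly on parameters, even if the spectrum of the link varies. Second, we replace the Gaussian in \eqref{eta} by a function $f$ with compactly supported Fourier transform. Then $f(tD)$ can be computed exactly on a fixed compact model, after a dilation by $\eps=\max(t,x)$. Third, Taylor's formula in $\eps$ and in $t/x$ gives the poles. The parity statements express the symmetry $\eps\mapsto-\eps$. Apart from the form of the geometric operators on an exact cone, we quote only standard functional analysis and elliptic theory on smooth manifolds.\medskip

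The ingredients have the following sources. Scaling is central in \cite{Che,BS91}, and our double Mellin integral is the simplest case of the singular asymptotics lemma. Localization by finite propagation speed is due to Cheeger, Gromov and Taylor \cite{CGT}. The interior dilation is that of Getzler \cite{Get} and of Connes' tangent groupoid; see Mohsen \cite{Moh} for the smooth functional calculus there. The space $x^{1/2}H^1_e$ defines the domain used in \cite{AG2}. Invertibility at infinity for a complete metric goes back to Gromov and Lawson \cite{GL}; see \cite{PZ} for singular spaces. Essential self-adjointness is derived from Hardy and Agmon estimates in \cite{NN}; see \cite{NNO} for first order systems. Our proof of (v) is a local form of Melrose's commutator argument \cite{Mel}. Section \ref{index-section}, which is not needed for Theorem \ref{main}, follows \cite{APS,Ram}.

\section{Review of Dirac operators on incomplete edge spaces}\label{geometry}

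\subsection{Edge spaces and allowable operators}
We use the definitions of \cite[\S2]{PV}. Let $M_c$ be a compact manifold with interior $M$, whose boundary is a fibration $\phi:\partial M_c\to B$ with closed fibre $F$ of dimension $n$. Collapsing the fibres, called links, gives the simple edge space $\overline M$. Fix a collar with coordinate $x$, extended to a positive function on $M$, and let $y,z$ be coordinates on $B,F$. An \emph{admissible} metric has the form
\[
g=dx^2+x^2\kappa+\phi^*g^B+g'
\]
on the collar. Here $\phi$ is a Riemannian submersion for $\kappa+\phi^*g^B$, the coefficients of $g'$ in the frame $dx,dy,x\,dz$ are smooth and vanish at $x=0$, and the Taylor series of $g$ is invariant under $x\mapsto-x$.\medskip

The vector fields $x\partial_x,x\partial_y,\partial_z$ generate the edge differential operators $\Diff_e^*$, with coefficients smooth on $M_c$. We call $L\in\Diff^1_e$, and also $x^{-1}L$, \emph{edge elliptic} if the symbol of $L$ with respect to these vector fields is invertible up to $x=0$. A \emph{cutoff function} is a smooth function on $M_c$ that depends only on $(x,y)$ near the boundary. Its commutator with any element of $x^{-1}\Diff^1_e$ is bounded.\medskip

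An \emph{allowable} operator is an elliptic, formally self-adjoint operator $D=D_{\rm geo}+P$ on a bundle $E$ over $M$, with $P\in\Diff^1_e$. Here $D_{\rm geo}\in x^{-1}\Diff^1_e$ is the Gauss-Bonnet, signature or spin Dirac operator, possibly twisted by a flat unitary bundle. Flat bundles and coverings are taken over $\overline M$, so they are trivial near each link. In flat unitary trivializations $P$ is required not to depend on the flat bundle.\medskip

The \emph{geometric Witt condition} concerns the operators $D_F$ induced on the links. In the spin case they have no spectrum in $(-\frac12,\frac12)$. In the other cases they have no non-zero eigenvalue in $(-1,1)$ and no kernel in degree $n/2$.

\subsection{A normal form near the edge}
An \emph{edge chart} is a subset $[0,x_0)\times U\times F$ of the collar, with a ball $U\subset\R^b$, over which $E$ is identified with the pull-back of a Hermitian bundle on $F$. The squared norm of a section is then $\int\langle Qv,v\rangle\,x^n\,dx\,dy\,dz$, with $Q$ smooth and positive. We multiply all sections by $x^{n/2}$, so that $L^2$ refers to a smooth positive density on $M_c$. In a chart we also multiply by $Q^{1/2}$. Then
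\begin{equation}\label{normal}
D=\gamma_0(x,y)\,\partial_x+\sum_{j=1}^b\gamma_j(x,y)\,\partial_{y_j}+\frac1x\,A(x,y).
\end{equation}
The $\gamma_j$ are bundle maps over $F$ and $A$ is a first order differential operator on $F$, all smooth up to $x=0$. Formal self-adjointness makes $\gamma_j$ skew and $A(0,y)$ symmetric.

\begin{defn}
A \emph{Witt operator} is an edge elliptic, formally self-adjoint $D\in x^{-1}\Diff_e^1$ whose coefficients satisfy, at $x=0$,
\begin{equation}\label{witt}
\gamma_0^2=-1,\qquad A\gamma_j+\gamma_jA=0\quad(0\le j\le b),\qquad A^2\ge\tfrac14 .
\end{equation}
\end{defn}

\begin{lemma}
Under the geometric Witt condition an allowable operator is a Witt operator.
\end{lemma}

\begin{proof}
The coefficients at $x=0$ do not involve $P$. Under dilation of $(x,y)$ about a point $y_0$ of the edge, the rescaled metric converges smoothly to the product $dx^2+x^2\kappa_{y_0}+g^B_{y_0}$. So the coefficients at $(0,y_0)$ are those of the geometric operator of this product. In particular $D$ is edge elliptic.

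For the spin Dirac operator and for $d+d^*$, the $\gamma_j$ are the Clifford multiplications by $dx$ and $dy_j$. Separation of variables on the cone gives $A=D_F$ in the spin case \cite{Chou}. For $d+d^*$ it gives \cite[\S5]{BS88}
\[
A=D_F+\hat c\,\nu,\qquad \hat c=dx\wedge{}+\iota_{\partial_x},
\]
where $\nu=k-n/2$ on forms of degree $k$ along $F$. Both $D_F$ and $\hat c\,\nu$ anticommute with the $\gamma_j$.

It remains to bound $A^2$ for $d+d^*$. On $\ker D_F$ we have $A^2=\nu^2\ge\frac14$. The complement is an orthogonal sum of planes with bases $\alpha,\ \lambda^{-1}d_F\alpha$. Here $\alpha$ is coexact and of pure degree along $F$, with $\hat c\,\alpha=\pm\alpha$ and $D_F^2\alpha=\lambda^2\alpha$, $\lambda\ge1$. On such a plane
\[
A=\begin{pmatrix}\pm\nu&\lambda\\ \lambda&\mp(\nu+1)\end{pmatrix},
\qquad\big(A\pm\tfrac12\big)^2=\lambda^2+\big(\nu+\tfrac12\big)^2\ge1,
\]
so that $A^2\ge\frac14$. Finally, the odd signature operator is the product of $d+d^*$ with the chirality involution, which commutes with it. This preserves \eqref{witt}.
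\end{proof}

\subsection{Even and odd operators}
Let $J$ be the unitary involution equal to $\pm1$ on the subbundles $\Lambda_\pm$ or $S_\pm$ of \cite[\S4]{PV}. On forms it reverses $dx$ and $x\,dz$ and fixes $dy$. We choose the trivializations so that $J$ is independent of $(x,y)$, and need nothing else about it.

\begin{defn}\label{parity-def}
An operator $D$ is \emph{even} ($\varsigma=1$) or \emph{odd} ($\varsigma=-1$) if the substitution $x\mapsto-x$, followed by conjugation with $J$, turns its Taylor series at $x=0$ into that of $\varsigma D$. For \eqref{normal} this means that, to infinite order,
\begin{equation}\label{parity}
\begin{gathered}
J\gamma_0(-x,y)J=-\varsigma\gamma_0(x,y),\qquad JA(-x,y)J=-\varsigma A(x,y),\\
J\gamma_j(-x,y)J=\varsigma\gamma_j(x,y)\quad(j\ge1).
\end{gathered}
\end{equation}
For operators acting on or between $E^+$ and $E^-$ it is understood, as in \cite[\S4]{PV}, that $J$ preserves each of the two bundles.
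\end{defn}

\begin{remark}
This restates the definition in \cite[\S4]{PV}. There, kernels are expanded in the square root $\rho$ of the heat time, with $x/\rho$, $\tilde x/\rho$ and $(y-\tilde y)/\rho$ fixed. They are classed by their sign when $\rho$ and $(y-\tilde y)/\rho$ are reversed and the kernel is conjugated with $J$. An operator is even if it preserves the two classes and odd if it exchanges them. This substitution reverses $x$ and fixes $y$, so applying $D$ to kernels supported near interior points of the front face gives \eqref{parity}. The factor $x^{n/2}Q^{1/2}$ does not affect \eqref{parity}, because $JQ(-x)J=Q(x)$ to infinite order for an admissible metric.
\end{remark}

\section{The resolvent and the functional calculus on edge spaces}

\subsection{A weighted estimate}
Let $H^1_e$, with norm $\|\cdot\|_1$, be the space of $L^2$ sections whose first edge derivatives lie in $L^2$. The metric $x^{-2}g$ is complete and of bounded geometry, and $x$ varies by a bounded factor on its unit balls. Hence $C_c^\infty(M)$ is dense in $H^1_e$. Let $L\in\Diff^1_e$ be edge elliptic. Summing the interior elliptic estimate over unit balls shows that $v,Lv\in L^2$ implies $v\in H^1_e$, with
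\begin{equation}\label{garding}
\|v\|_1\le C\big(\|Lv\|+\|v\|\big).
\end{equation}
Put $\cH^+=x^{1/2}H^1_e$ and $\cH^-=x^{-1/2}L^2$. Every $T\in x^{-1}\Diff^1_e$ is bounded from $\cH^+$ to $\cH^-$, and the $L^2$ product extends to $\cH^-\times\cH^+$. If $T$ is formally self-adjoint, density gives $\langle Tv,w\rangle=\langle v,Tw\rangle$ for $v,w\in\cH^+$.

\begin{prop}\label{resolvent}
Let $D$ be a Witt operator, or its lift to a Galois covering. Then $D\pm i:\cH^+\to\cH^-$ are isomorphisms. The maximal domain of $D$ lies in $\cH^+$, and $D$ is essentially self-adjoint.
\end{prop}

\begin{proof}
Put $L=x^{1/2}Dx^{1/2}\in\Diff^1_e$. We claim that
\begin{equation}\label{hardy}
\tfrac14\|v\|^2\le\|Lv\|^2+C\|x^{1/2}v\|_1^2,\qquad v\in H^1_e .
\end{equation}
In an edge chart write $L=A_0+L'$ with $A_0=A(0,y)$. Modulo $x\Diff^1_e$,
\[
L'=\gamma_0(0,y)\big(x\partial_x+\tfrac12\big)+\sum_j\gamma_j(0,y)\,x\partial_{y_j}.
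\]
Since $[x\partial_{y_j},A_0]\in x\Diff^1_e$, \eqref{witt} gives $A_0L'+L'A_0\in x\Diff^2_e$. For test sections supported in the chart, \eqref{hardy} therefore follows from
\[
\|Lv\|^2=\|A_0v\|^2+\|L'v\|^2+\big\langle(A_0L'+L'A_0)v,v\big\rangle .
\]
Away from the boundary it is trivial. To patch, take cutoff functions with $\sum\psi_i^2=1$. Then $\sum\|L\psi_iv\|^2=\|Lv\|^2+\sum\|[L,\psi_i]v\|^2$ and $[L,\psi_i]=O(x)$. This proves \eqref{hardy}, on a covering as well.\medskip

The operators $D\pm i$ correspond to $L_\pm=L\pm ix:H^1_e\to L^2$. By \eqref{hardy}, and by \eqref{garding} for $v$ and $x^{1/2}v$,
\[
\|v\|_1^2\le C\big(\|L_\pm v\|^2+\|x^{1/2}v\|^2\big).
\]
Moreover $\|x^{1/2}v\|^2=|\Im\langle L_\pm v,v\rangle|\le\|L_\pm v\|\,\|v\|$. Hence $\|v\|_1\le C\|L_\pm v\|$, so $L_\pm$ is injective with closed range. A section orthogonal to the range solves $L_\mp v=0$. It lies in $H^1_e$ by \eqref{garding}, and so it vanishes. Thus $L_\pm$ is an isomorphism.\medskip

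Now let $w,Dw\in L^2$. Then $w\in H^1_e$ by \eqref{garding}. For small $\delta$ put $\theta=\min(1,\sqrt{x/\delta})$ and $v=x^{-1/2}\theta w\in H^1_e$. The norm $\|x^{1/2}v\|_1=\|\theta w\|_1$ is bounded independently of $\delta$, and
\[
Lv=x^{1/2}\theta\,Dw+\tfrac12\,\one_{x<\delta}\,\gamma_0v .
\]
Since $|\gamma_0|\le1+Cx$ and $x^{1/2}|v|\le|w|$, we get
\[
\|Lv\|^2\le\tfrac14\int_{x<\delta}|v|^2+C\big(\|w\|^2+\|Dw\|^2\big).
\]
Insert this in \eqref{hardy}. The integrals over $x<\delta$ cancel, so $\int_{x>\delta}x^{-1}|w|^2$ is bounded independently of $\delta$. Thus $x^{-1/2}w\in L^2$, and \eqref{garding} for $L$ gives $w\in\cH^+$. The maximal extension of $D$ is therefore symmetric, which is essential self-adjointness.
\end{proof}

\subsection{Smooth dependence on parameters}
Let $M_c$ be compact, possibly with empty boundary. Call an edge elliptic, formally self-adjoint $T\in x^{-1}\Diff^1_e$ \emph{stable} if $T\pm i:\cH^+\to\cH^-$ are isomorphisms. It is then self-adjoint on $\{v\in\cH^+:Tv\in L^2\}$. Witt operators are stable. Stability persists under small formally self-adjoint changes of the coefficients of $xT$.

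\begin{lemma}\label{smooth}
Let $T_p$ be stable operators such that the coefficients of $xT_p$ depend smoothly on a parameter $p$, and let $f$ be a Schwartz function.
\begin{enumerate}
\item[(a)] The spectrum of $T_p$ is discrete, with a counting function of polynomial growth.
\item[(b)] The operator $f(hT_p)$ depends smoothly on $p$ and $h>0$ in the trace norm.
\item[(c)] Its Schwartz kernel is smooth in $p$, $h>0$ and the two points of $M$.
\end{enumerate}
The derivatives at $p_0$ of order at most $k$ depend only on those of $T_p$ at $p_0$.
\end{lemma}

\begin{proof}
Cutting off at $x\sim\delta$ splits a unit vector of $\cH^+$ into a part of $L^2$ norm $O(\delta^{1/2})$ and a part of ordinary $H^1(M_c)$ norm $O(\delta^{-1/2})$. The $k$-th singular value of $H^1(M_c)\to L^2$ is $O(k^{-1/m})$. Taking $\delta=k^{-1/m}$, we see that the $k$-th singular value of $\cH^+\to L^2$ is $O(k^{-1/(2m)})$. The resolvent $S_p=(T_p-i)^{-1}:L^2\to\cH^+$ is smooth in $p$. This proves (a), and shows that $S_p^{2m+1}$ is smooth in the trace norm.

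A Schwartz function $G$ of $\lambda$ is a smooth function of $(\lambda+i)/(\lambda-i)$ on the unit circle. Its Fourier series gives
\[
G(T_p)=\sum_{k\in\Z}c_kV_p^k,\qquad V_p=1+2iS_p,
\]
with rapidly decreasing $c_k$. As $V_p$ is unitary, each $p$-derivative of $V_p^k$ grows polynomially in $k$. So $G(T_p)$ is smooth in the operator norm, jointly with any smooth parameter in $G$. Taking $G(\lambda)=(\lambda-i)^{2m+1}f(h\lambda)$ proves (b). These formulas also give the last assertion of the lemma.

For (c), differentiate the norm-smooth families $T_p^jf(hT_p)$ in $(h,p)$. By the Leibniz rule, interior elliptic regularity and induction on the order, each $(h,p)$-derivative of $f(hT_p)$ maps $L^2$ to $H^j_{\rm loc}(M)$ for every $j$, with locally uniform bounds. The same holds for the adjoints. Hence all derivatives of the kernel are locally bounded.
\end{proof}

\subsection{Finite propagation speed}
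Let $T,T'$ be self-adjoint realizations of first order differential operators on two manifolds with an open set in common. Let $\vartheta$ be a smooth function supported in that set, with $0\le\vartheta\le1$. Assume that $[T,\vartheta]$ is bounded and that smooth functions of $\vartheta$ preserve $\dom T$. We say that $T'$ \emph{agrees with $T$ on $\supp\vartheta$} if every $v\in\dom T$ supported there lies in $\dom T'$, with $T'v=Tv$.

This holds if $T$ is essentially self-adjoint, $\vartheta$ is a cutoff function, and the differential expressions coincide near $\supp\vartheta$. Indeed, approximate $v$ by test sections and multiply these by a larger cutoff function.\medskip

Call a Schwartz function $f$ \emph{band limited} if $\supp\hat f\subset[-1,1]$.

\begin{lemma}\label{speed}
Suppose that $T'$ agrees with $T$ on $\supp\vartheta$ and that $c=\|[T,\vartheta]\|<1$. If $f$ is band limited, then $f(T)v=f(T')v$ for all $v\in L^2$ vanishing outside the interior of $\{\vartheta=1\}$.
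\end{lemma}

\begin{proof}
We may take for $v$ a test section. Put $v_t=e^{itT}v$ and $e(t)=\|e^{-k\vartheta}v_t\|^2$. Then $|e'|\le2kc\,e$, so $e(t)\le e^{2k(c|t|-1)}\|v\|^2$. Letting $k\to\infty$ shows that $v_t$ is supported in $\supp\vartheta$ for $|t|\le1$. For these $t$ it solves $\partial_tv_t=iT'v_t$, and so it equals $e^{itT'}v$. Now apply Fourier inversion to $f$.
\end{proof}

\section{Short time asymptotics by rescaling}\label{rescaling}

Fix a Witt operator $D$ and a band limited function $f$ that is either even or odd. Let $\tau$ be the identity of $E$ or a $\Z_2$-grading of $E$. We choose trivializations in which $\tau$ is constant. Whenever parity is used, $\tau$ commutes with $J$. For a stable operator $T$ consider the density
\[
k_T(t,q)=\tr\big(\tau f(tT)(q,q)\big),\qquad q\in M .
\]

\subsection{Rescaling at an interior point}

\begin{lemma}\label{interior}
For a family $T_p$ as in Lemma \ref{smooth}, the density $h^mk_{T_p}(h,q)$ is smooth in $(h,p,q)$ up to $h=0$. Its Taylor series in $h$ has the parity of $f$, and the coefficients are local over $M$.
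\end{lemma}

\begin{proof}
In coordinates write $T_p=\sum\sigma_j(q)\partial_{q_j}+\sigma_0(q)$, formally self-adjoint for Lebesgue measure. The substitution $\xi\mapsto q+h\xi$ turns $hT_p$ into
\[
T^h=\sum_j\sigma_j(q+h\xi)\,\partial_{\xi_j}+h\,\sigma_0(q+h\xi),
\]
which also makes sense for $h\le0$. Let $\chi$ be a smooth even function, equal to $1$ for $|\xi|\le2R$ and supported in $|\xi|<3R$. On the torus $(\R/8R\Z)^m$ put
\[
\widehat T^h=T^0+\chi\,(T^h-T^0)\,\chi .
\]
This is stable for small $|h|$, because $T^0$ is elliptic. Take $\vartheta$ equal to $1$ near $0$ and supported in $|\xi|<2R$, with $|d\vartheta|\le C/R$. If $R$ is fixed large enough, Lemma \ref{speed} gives, for small $h>0$ and locally uniformly in $(p,q)$,
\[
h^mf(hT_p)(q,q)=f(\widehat T^h)(0,0).
\]
By Lemma \ref{smooth} the right side is smooth across $h=0$, and its Taylor coefficients depend on finite jets of $T_p$ at $q$. The reflection $\xi\mapsto-\xi$ turns $\widehat T^{-h}$ into $-\widehat T^h$, which gives the parity.
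\end{proof}

\subsection{Rescaling at a point of the edge}
The same construction works at the edge.

\begin{prop}\label{edge}
Fix an edge chart and $\varphi\in C_c^\infty(U)$. There are $\eps_0>0$ and functions $K$ and $N$, smooth up to $h=0$, $x=0$ and $t=0$, such that for $y$ near $\supp\varphi$
\begin{align}
\int_Fk_D(t;x,y,z)\,dz&=x^{-b-1}h^{-m}K(h,x,y),&&h=t/x\le1,\ x\le\eps_0,\label{K}\\
\Tr\big(\one_{x<t}\,\varphi\,\tau f(tD)\big)&=t^{-b}N(t),&&t\le\eps_0.\label{N}
\end{align}
The Taylor coefficients of $K$ at $x=0$ are local over $B$. Those of $N$ have the form $\int\varphi\,\beta_j$, with $\beta_j$ local over $B$.

If $D$ is even and $f$ is odd, the Taylor series of $K$ in $x$ and of $N$ in $t$ are odd. For the other three combinations of parities of $D$ and $f$ they are even.
\end{prop}

\begin{proof}
Let $y$ range over a compact neighbourhood of $\supp\varphi$. The substitution $(r,\xi)\mapsto(\eps r,y+\eps\xi)$ turns $\eps D$ into
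\[
D^\eps=\gamma_0\,\partial_r+\sum_j\gamma_j\,\partial_{\xi_j}+\frac1r\,A,
\qquad\text{coefficients taken at }(\eps r,y+\eps\xi).
\]
This is smooth in $(\eps,y)$ up to $\eps=0$. We transplant it to the compact manifold
\[
W=[0,4R]\times(\R/8R\Z)^b\times F .
\]
Choose a smooth $\varrho(r)$, positive on $(0,4R)$, equal to $r$ on $[0,3R]$ and to $4R-r$ near $4R$. Let $\widehat D^0$ be $D^0$ with $1/r$ replaced by $1/\varrho$. It satisfies \eqref{witt} at both ends of $W$, so it is stable. Choose $\chi(r,\xi)$ even in $\xi$, equal to $1$ for $r,|\xi|\le2R$ and supported in $r,|\xi|<3R$. Then
\[
\widehat D^\eps=\widehat D^0+\chi\,(D^\eps-D^0)\,\chi
\]
is a smooth family of stable operators on $W$ for $\eps\le\eps_0$, if $\eps_0$ is small.

Take $\vartheta(r,\xi)$ equal to $1$ for $r,|\xi|\le2$ and supported in $r,|\xi|<2R$, with $|d\vartheta|\le C/R$. If $R$ was fixed large enough, Lemma \ref{speed} shows that for $0<h\le1$ and $0<\eps\le\eps_0$
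\begin{equation}\label{exact}
f(h\eps D)=f(h\widehat D^\eps)\qquad\text{on sections supported in }r,|\xi|<2 .
\end{equation}

For $t\le x$ use \eqref{exact} with $\eps=x$ and $h=t/x$. The substitution has Jacobian $\eps^{b+1}$, so \eqref{K} holds with
\[
K(h,x,y)=h^m\int_Fk_{\widehat D^x}(h;1,0,z)\,dz .
\]
The points $(1,0,z)$ lie in the interior of $W$. Hence $K$ is smooth by Lemma \ref{interior}.

For the region $x<t$ use \eqref{exact} with $\eps=t$ and $h=1$. Choose an even $\psi\in C_c^\infty(\{|\xi|<1\})$ with integral $1$, and insert $1=t^{-b}\int\psi\big((\,\cdot-y)/t\big)\,dy$ into the trace. This gives \eqref{N} with
\[
N(t)=\int\Tr\Big(\one_{r<1}\,\psi(\xi)\,\varphi(y+t\xi)\,\tau f(\widehat D^t)\Big)\,dy,
\]
which is smooth by Lemma \ref{smooth}(b).

The $(\eps,y)$-derivatives of $\widehat D^\eps$ at $\eps=0$ involve only finitely many derivatives of $\gamma_j$ and $A$ at $(0,y)$. Locality therefore follows from the last assertion of Lemma \ref{smooth}. In the case of $N$, we also integrate by parts in $y$ to remove the derivatives from $\varphi$.

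Finally, let $D$ be even or odd. Use \eqref{parity} to define the coefficients for $x<0$. The extension is smooth, so $\widehat D^\eps$ is smooth across $\eps=0$. Let $I$ be $J$ composed with $\xi\mapsto-\xi$. Then
\[
\widehat D^{-\eps}=-\varsigma\,I\widehat D^\eps I,\qquad
f(h\widehat D^{-\eps})=I\,f(-\varsigma h\widehat D^\eps)\,I .
\]
Inserting this in the formulas for $K$ and $N$ gives the stated parities.
\end{proof}

\section{Existence of eta invariants on edge spaces}

\subsection{The Mellin transform of the trace}
Keep the notation of \S\ref{rescaling}. Let $\varphi$ be a cutoff function independent of $x$ near the boundary, and put
\[
Z_f(s)=\int_0^{\eps_0}t^{s-1}\Tr\big(\varphi\,\tau f(tD)\big)\,dt .
\]
A change of $\eps_0$ changes $Z_f$ by an entire function. Let $a$ be the coefficient of $t^0$ in $k_D(t,\cdot)$. It is invariantly defined, and it is local over $M$ by Lemma \ref{interior}. Let $\ell$ be the coefficient of $dx/x$ in $\int_Fa$, which has a Laurent series in $x$ by \eqref{K}.

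\begin{prop}\label{mellin}
The function $Z_f$ is meromorphic on $\C$. There is a density $\beta$, local over $B$ and independent of $\varphi$, such that
\begin{equation}\label{Z}
Z_f(s)=\frac1{s^2}\int_B\varphi\,\ell+\frac1s\Big(\fp\int_M\varphi\,a+\int_B\varphi\,\beta\Big)+O(1).
\end{equation}
If $m$ and $f$ have opposite parity, then $a=0$ and $\ell=0$. If $b$ and the Taylor series in Proposition \ref{edge} have opposite parity, then $\ell=0$ and $\beta=0$.
\end{prop}

\begin{proof}
Let $w$ be smooth on $[0,c]$, with Taylor coefficients $w_j$ at $0$. By Taylor's formula the following integral is meromorphic on $\C$, and near $s=0$
\begin{equation}\label{taylor}
\int_0^ct^{s-j-1}w(t)\,dt=\frac{w_j}s+\fp\int_0^ct^{-j-1}w(t)\,dt+O(s).
\end{equation}
Split the trace into the regions $x<t$, $t<x<\eps_0$ and $x>\eps_0$. In the first two, a partition of unity on $B$ reduces us to one edge chart. By \eqref{N} and \eqref{taylor}, the first region contributes $s^{-1}\int\varphi\,\beta_b+O(1)$. By Lemma \ref{interior}, the third contributes $s^{-1}\int_{x>\eps_0}\varphi\,a+O(1)$. By \eqref{K} and the substitution $t=hx$, the second contributes
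\[
\int\varphi(y)\int_0^{\eps_0}x^{s-b-1}\int_0^1h^{s-m-1}K(h,x,y)\,dh\,dx\,dy .
\]
The inner integral equals $s^{-1}K_m(x,y)+\Phi(s,x,y)$, where $K_m$ is the coefficient of $h^m$ in $K$, and $\Phi$ is smooth in $(x,y)$ and holomorphic near $s=0$. By \eqref{K} we have $\int_Fa=x^{-b-1}K_m$. Now apply \eqref{taylor} in $x$. This gives \eqref{Z}, with $\beta$ the sum of $\beta_b$ and the coefficient of $x^b$ in $\Phi(0,x,y)$. The densities $\beta$ from two charts agree on the overlap, since $\varphi$ is arbitrary and no other term of \eqref{Z} depends on the chart.

The vanishing statements hold because $a$ is a Taylor coefficient of order $m$ in Lemma \ref{interior}, while $\ell$ and $\beta$ come from Taylor coefficients of order $b$ in Proposition \ref{edge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)--(iv)]
Take $\varphi=1$ and $\tau=1$. For any odd Schwartz function $f$, summing over the eigenvalues and using Lemma \ref{smooth}(a) gives
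\begin{equation}\label{eta-Z}
Z_f(s)=c_f(s)\,\eta(D,s)+\text{entire},\qquad c_f(s)=\int_0^\infty t^{s-1}f(t)\,dt .
\end{equation}
The function $c_f$ is meromorphic on $\C$ and regular at $0$. Choose $f$ band limited with $c_f(0)=1$. Then \eqref{Z} gives \eqref{laurent}, with $\beta$ replaced by $\beta-c_f'(0)\ell$.

As $f$ is odd, $a$ and $\ell$ vanish for even $m$. The Taylor series in Proposition \ref{edge} have the parity opposite to that of $D$. So $\ell$ and $\beta$ vanish on every component of $B$ whose dimension has the parity of $D$.
\end{proof}

\subsection{Eta invariants of boundaries}\label{bounding}
Let $X$ and $\bD$ be as in \eqref{collar}, and identify $E^-$ with $E^+$ on the collar by $\sigma$.\footnote{Unitarity of $\sigma$ is no restriction in (v). For an allowable operator $\sigma$ is unitary at $x=0$, and as a coefficient of $\bD$ it obeys \eqref{parity}. Changing the metric of $E^-$ on the collar to make $\sigma$ unitary therefore affects neither \eqref{witt} nor the parity.} Glue $\bD$ on $X$ to $\bD^*$ on a second copy of $X$. On the double we obtain a Witt operator $\cD$ which anticommutes with the grading $\tau$. Over $X$ and over the collar it equals, respectively,
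\[
\begin{pmatrix}0&\bD^*\\ \bD&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&-\partial_u+D\\ \partial_u+D&0\end{pmatrix}.
\]
Let $\varphi$ vanish on the second copy and near $u=0$, depend only on $u$ in the collar, and equal $1$ on $X\setminus\{u<\frac12\}$. From now on $Z_G$, $a$, $\ell$ and $\beta$ refer to $\cD$, $\tau$, $\varphi$ and an even function $G$.

\begin{proof}[Proof of Theorem \ref{main} (v)]
Let $G$ be even and band limited with $G(0)=1$, and put $\Theta(t)=\Tr(\varphi\,\tau G(t\cD))$. Computing in an eigenbasis of $\cD$ and using $\tau\cD=-\cD\tau$, we find
\[
2\Theta'(t)=\Tr\big(\tau[\varphi,\cD]\,G'(t\cD)\big),\qquad
\tau[\varphi,\cD]=\varphi'(u)\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
For small $t$, Lemma \ref{speed} lets us compute this trace on $\R\times M$. Expand in eigensections of $D$ and take the Fourier transform in $u$, with dual variable $\omega$. Then $G'(t\cD)$ becomes
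\[
\frac{G'(t\rho)}\rho\begin{pmatrix}0&\lambda-i\omega\\ \lambda+i\omega&0\end{pmatrix},
\qquad\rho=\sqrt{\lambda^2+\omega^2}.
\]
Since $\int\varphi'\,du=1$, we obtain for small $t$ the exact identity
\[
t\,\Theta'(t)=\Tr f(tD),\qquad f(\lambda)=\frac\lambda{2\pi}\int_\R\frac{G'(\rho)}\rho\,d\omega .
\]
Here $f$ is an odd Schwartz function, and polar coordinates give $c_f(0)=-\frac12$. By \eqref{eta-Z} and an integration by parts,
\[
c_f(s)\,\eta(D,s)=-sZ_G(s)+\text{entire}.
\]
So \eqref{Z} shows that $\eta(D,s)$ has at most a simple pole at $0$, with residue $2\int_{B_X}\varphi\,\ell$. As $G$ is even, Proposition \ref{mellin} gives $\ell=0$ if $\dim X=m+1$ is odd. It also gives $\ell=0$ on every edge of odd dimension. If $m+1$ is even, the hypothesis says that all edges of $X$ have odd dimension.
\end{proof}

\section{Galois coverings and rho invariants}

For a self-adjoint $T$ and a bounded bundle map $\psi\ge0$, consider the positive measure $\mu_{T,\psi}(S)=\Tr(\psi\,\one_S(T)\,\psi)$ on $\R$. It is \emph{tempered} if the mass of $[-\Lambda,\Lambda]$ is finite and grows polynomially in $\Lambda$.

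\begin{lemma}\label{compare}
Let $T'$ agree with $T$ on $\supp\vartheta$, and let $\psi$ vanish outside the interior of $\{\vartheta=1\}$. If $\mu=\mu_{T,\psi}$ is tempered, so is $\mu'=\mu_{T',\psi}$, and for every Schwartz function $G$
\[
\int G(t\lambda)\,d(\mu-\mu')(\lambda)=O(t^\infty),\qquad t\to0 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{speed} there is $t_0>0$ such that $f(tT)\psi=f(tT')\psi$ for all band limited $f$ and $t\le t_0$. Taking $f\ge0$ with $f(0)>0$ shows that $\mu'$ is tempered. Then the Fourier transform of $\mu-\mu'$ is a tempered distribution that vanishes on $(-t_0,t_0)$. Away from $0$, the function $t^{-1}\widehat G(\cdot/t)$ is $O(t^\infty)$ in every Schwartz seminorm.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}, and proof of Theorem \ref{rho}]
Take cutoff functions $\psi_i\ge0$ with $\sum\psi_i^2=1$, supported in edge charts or interior balls. The covering is trivial over these sets. Lift each $\psi_i$ to a function $\tilde\psi_i$ on one sheet. The $\Gamma$-trace is then $\Tr_\Gamma=\sum_i\Tr(\tilde\psi_i\,\cdot\,\tilde\psi_i)$. By Lemma \ref{compare}, the measure $\mu_\Gamma(S)=\Tr_\Gamma\one_S(\widetilde D)$ is tempered, and
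\begin{equation}\label{gamma}
\Tr_\Gamma G(t\widetilde D)-\Tr G(tD)=O(t^\infty).
\end{equation}
Take $G(\lambda)=\lambda e^{-\lambda^2}$. The part of $\eta_\Gamma(\widetilde D,s)$ over $(0,1)$ then differs from $\eta(D,s)$ by an entire function. The part over $[1,\infty)$ converges absolutely for $\Re s\le0$, because $\int_1^\infty|\lambda|e^{-t^2\lambda^2}dt\le e^{-\lambda^2}$. This completes the proof of Theorem \ref{main}, and shows that the Cheeger-Gromov rho invariant exists.

Two twists $D_1,D_2$ are unitarily equivalent over each of the same sets. By Lemma \ref{compare}, $\eta(D_1,s)-\eta(D_2,s)$ is therefore entire.
\end{proof}

\section{The index theorem for edge spaces with boundary}\label{index-section}

We prove Theorem \ref{index}, in the notation of \S\ref{bounding}. The formula $2\int\varphi\,\ell$ for the residue was obtained there without any parity assumption.

\subsection{The boundary value problem}
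On $[0,\infty)\times M$, let $\cD_0$ be the direct sum, over the spectrum of $D$, of the self-adjoint operators
\[
\begin{pmatrix}0&-\partial_u+\lambda\\ \partial_u+\lambda&0\end{pmatrix}.
\]
They act on pairs of $H^1$ functions. The first component vanishes at $u=0$ if $\lambda\ge0$, and the second if $\lambda<0$. The APS realization $\cD_X$ on $X$ has the domain
\[
\{v:\ \varphi v\in\dom\cD,\ (1-\varphi)v\in\dom\cD_0\}.
\]
Expansion in eigensections of $D$ identifies this with the closure used in \cite[\S8.1]{PV}. The domains of $\cD$ and $\cD_0$ are preserved by cutoff functions of $u$. By Proposition \ref{resolvent} they contain the same sections supported in $0<u<1$. Hence $\cD_X$ is symmetric. If $v\in\dom\cD_X^*$, then $\varphi v\in\dom\cD^*$ and $(1-\varphi)v\in\dom\cD_0^*$. So $\cD_X$ is self-adjoint.\medskip

We use the half-line computation in \cite[\S2]{APS}. For each $\lambda$, the two heat kernels at time $t^2$ are bounded on the diagonal by $t^{-1}e^{-t^2\lambda^2}$. Their difference there is
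\[
\sign(\lambda)\,\partial_u\Big(\tfrac12e^{2|\lambda|u}\erfc\big(u/t+t|\lambda|\big)\Big),\qquad\sign(0)=1 .
\]
The function in parentheses is at most $e^{-u^2/t^2-t^2\lambda^2}$.

Compare $\cD_X$ with $\cD$ and with $\cD_0$ by Lemma \ref{compare}, taking $\psi^2=\varphi(1\pm\tau)/2$ and $\psi^2=(1-\varphi)(1\pm\tau)/2$ respectively. The measures for $\cD_0$ are tempered by the diagonal bound. So the spectral measure of $\cD_X$ is tempered, and $\bD$ is Fredholm. The McKean-Singer formula and an integration by parts in $u$ give
\begin{equation}\label{ms}
\ind\bD=\Tr\big(\varphi\,\tau e^{-t^2\cD^2}\big)-\tfrac12\dim\ker D-\tfrac12\sum_{\lambda\ne0}\sign(\lambda)\erfc(t|\lambda|)+O(t^\infty).
\end{equation}

\subsection{The index formula}
Let $e_j$ be an orthonormal eigenbasis of $\cD$ with eigenvalues $\lambda_j$, and put $w_j=\langle\varphi\,\tau e_j,e_j\rangle$. For any even Schwartz function $G$ with $G(0)=1$, the function $sc_G(s)$ is regular at $0$ with value $1$, and
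\[
sZ_G(s)=sc_G(s)\Big(\sum_{\lambda_j=0}w_j+\sum_{\lambda_j\ne0}w_j|\lambda_j|^{-s}\Big)+O(s).
\]
The sums do not depend on $G$. Hence \eqref{Z} holds also for $G_0(\lambda)=e^{-\lambda^2}$, with the same $a$ and $\ell$, and with $\beta$ changed by a constant multiple of $\ell$. On a closed manifold this identifies $a$ with the constant term $a_0$ of the pointwise heat supertrace. Both are local, so $a=a_0$ in general.\medskip

Multiply \eqref{ms} by $st^{s-1}$ and integrate over $(0,1)$. The result is
\[
\ind\bD=sZ_{G_0}(s)-\tfrac12\dim\ker D-\frac{\Gamma((s+1)/2)}{2\sqrt\pi}\,\eta(D,s)+O(s).
\]
The constant term is the index formula with integrands $\varphi a_0$ and $\varphi b_0$, where $b_0$ is $\beta$ plus a constant multiple of $\ell$. Nothing else in the formula depends on $\varphi$, so we may let $\varphi$ increase to $\one_X$. Both densities are computed in charts over which a twisting flat bundle is trivial, so they see only its rank.\medskip

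If $a_0$ is integrable, then $\ell=0$ and there is no pole. Suppose instead that $\bD^*\bD$ and $\bD\bD^*$ are even, and consider an edge of dimension $b'$. By scaling, $x^{b'+1}a_0(x,y,z)$ is the corresponding heat coefficient of $(\cD^\eps)^2$ at $(1,0,z)$, with $\eps=x$. It is a smooth function of a finite jet of this operator. Evenness says that $(\cD^{-\eps})^2=I(\cD^\eps)^2I$ as Taylor series in $\eps$. So $x^{b'+1}a_0$ has an even Taylor series in $x$, and $\ell=0$ if $b'$ is odd.

\subsection{Galois coverings}
On a covering, define $\cD_0$ as a direct integral over the spectrum of $\widetilde D$. Multiply each $\psi$ above by the indicator function of a fundamental domain. The derivation of \eqref{ms} then applies with $\Gamma$-traces, and with $\mu_\Gamma$ in place of the sum over $\lambda$. In particular the kernels have finite $\Gamma$-dimension. By Lemma \ref{compare}, the first terms on the right of the two versions of \eqref{ms} differ by $O(t^\infty)$. Subtract the two versions and use
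\[
\sign(\lambda)\erfc(t|\lambda|)=\frac2{\sqrt\pi}\int_t^\infty\lambda e^{-r^2\lambda^2}dr,\qquad\lambda\ne0 .
\]
By \eqref{gamma} we may let $t\to0$, and we obtain
\[
\ind_\Gamma\widetilde\bD-\ind\bD=-\tfrac12\big(\dim_\Gamma\ker\widetilde D-\dim\ker D\big)-\tfrac12\big(\eta_\Gamma(\widetilde D)-\eta(D)\big).
\]
This completes the proof of Theorem \ref{index}.\qed

\section{Open problems and further directions}

\subsection{Higher depth}
All our spaces have depth one. After stating their theorem, Piazza and Vertman discuss an extension of (v) to the depth two cone over $M$, which they use for \cite[Proposition 1.1]{PV}. That extension and the stability results \cite[Theorem 1.6]{PV} are separate statements and are not reproved here. It would be interesting to iterate Proposition \ref{edge} along a stratification, and so recover the trace expansions of \cite{AG2,HLV}.

\subsection{The edge densities}
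Proposition \ref{mellin} expresses $\beta$ through $b$ derivatives of a family of operators on a compact model, but does not evaluate it. For geometric operators the edge term of the index formula is computed by Getzler rescaling in \cite{AG2}. One may ask whether that computation can be carried out directly on the family $\widehat D^\eps$.

\end{document}
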